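\documentclass[aps,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The Bianchi identity and the exact inversion of gravitational lensing shear}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Kling and Keith derived the relation between lensing shear and convergence from the Bianchi identity, for a weak, static, thin lens on a flat sky. We remove all four approximations. For metrics $\Omega^2(dt^2-n^2d\vec x^{\,2})$, with $\Omega$ and $n$ arbitrary functions of position and time, we give exact field equations for the sizes of images in terms of their shapes. We prove that these equations have a local, algebraic inversion: the conformally rescaled size of a light beam is a universal rational function of the ellipticity and its first ten derivatives with respect to direction and emission time. For a generic lens, shapes alone therefore determine $n$ on the light cone, with no boundary condition and no mass-sheet degeneracy. For static potentials, a similar result holds with redshift in place of emission time. Axially symmetric lenses are exceptions. The general formula is shown to exist but is not written out. A closed formula is given for sources in a Robertson-Walker region behind an arbitrary lens.
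\end{abstract}

\maketitle

\section{Introduction}

\noindent The Bianchi identity ties the divergence of the Weyl tensor to derivatives of the Ricci tensor. Kling and Keith \cite{KK} projected one of its Newman-Penrose components \cite{NP} onto a lens plane and found
\begin{equation}
\delta\,{}_L\Phi_{00}=\bar\delta\,{}_L\Psi_0 , \label{KK}
\end{equation}
where ${}_L\Phi_{00}$ is the convergence and ${}_L\Psi_0$ the shear. Equation~\ref{KK} is the differential form of the Kaiser-Squires inversion \cite{KS}, and it was later turned into a numerical method \cite{KC}. It fixes the convergence up to a constant, the mass sheet \cite{FGS}.

The inversion has been extended in several directions. For a thin lens, Kaiser \cite{K95} gave a nonlinear version in terms of the reduced shear. The lens map also solves a Beltrami equation \cite{SK,Str}, which Jakob and Sch\"afer \cite{JS} recently used for mass mapping. Sources at several redshifts can fix the mass sheet if the lens is known to occupy one plane \cite{BLS}, but a mass-sheet transformation returns when there are several planes \cite{Sch}. For matter spread along the line of sight there is a three-dimensional inversion \cite{Tay,HK,BT}. It is linear and leaves arbitrary functions of distance undetermined. Relativistic corrections are known through low orders of perturbation theory \cite{BBV,Gre,MLA}, and they violate the Kaiser-Squires relation.

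The exact theory of image distortion \cite{FKN,Per} computes shapes from a given metric. Exact reconstructions of a metric have used more information than shapes. Ellis et al.\ \cite{Ellis} take distances and distortions as separate data. De Hoop et al.\ \cite{dH} recover a conformally Euclidean metric from the full curvatures of the wavefronts of many point sources. We know of no earlier uniqueness theorem for the exact three-dimensional problem with shapes alone.

This paper has four parts. We begin by finding the exact counterpart of Eq.~\ref{KK}. It turns out to be an identity that constrains nothing, so we identify the further equations that do relate size to shape.

Our main result is that these equations can be inverted at a point. The size is a universal rational function of finitely many derivatives of the ellipticity. It follows that a generic lens has no degeneracy at all, even on a small patch of sky and even when compared with arbitrarily strong competing lenses.

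We then prove a version for static potentials in which the only data are directions, redshifts and ellipticities. Last, we show that genericity cannot be dropped, by treating axial symmetry, and we work out two examples.

\section{Computation of the optical curvature}\label{sec:curv}

Here we describe the past light cone and its curvature without approximation. We take
\begin{equation}
ds^2=\Omega^2\left(dt^2-n^2\,d\vec x\cdot d\vec x\right), \label{metric}
\end{equation}
where $\Omega$ and $n$ are smooth positive functions of $(t,\vec x)$. This class contains the metric of Ref.~\cite{KK} before linearization, and the Schwarzschild metric in isotropic coordinates. Locally it also contains Robertson-Walker metrics of any curvature with two independent scalar potentials of any size.

Put the observer at $t=0$, let $r=-t$, and label the rays by any coordinates $y^A$ on the sky, $A=1,2$. Let $X(r,y)$ be the spatial position along the ray $y$. Subscripts on $X$ denote partial derivatives. The rays are null, so $n|X_r|=1$. They are also normal to the cone, so
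\begin{equation}
X_r\cdot X_A=0 . \label{orth}
\end{equation}
We call a point $(r,y)$ \emph{regular} if $X_1\times X_2\neq0$. The remaining points are conjugate points, which are isolated on each ray. Near a regular point, the values of $n$ on the cone define the optical metric
\begin{equation}
g=n^2\,dX\cdot dX=dr^2+h_{AB}\,dy^Ady^B,\qquad h_{AB}=\frac{X_A\cdot X_B}{X_r\cdot X_r}. \label{g}
\end{equation}
The physical metric on the cross-section of a beam is $\Omega^2h$.

Conversely, let $X$ be any local diffeomorphism satisfying Eq.~\ref{orth}, and write $r=\tau(\vec x)$ for the first component of its inverse. The hypersurface $t=-\tau(\vec x)$ is null whenever $n=|\nabla\tau|$ on it, and the curves of constant $y$ are its rays. We therefore refer to any such $X$ as a \emph{lens}. Equation~\ref{metric} is needed only near the sources under study. The space-time between them and the observer may be arbitrary.

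The shape operator of the wavefronts $r=\mathrm{const}$ is
\begin{equation}
S=\tfrac12h^{-1}\partial_rh=\theta I+\sigma,\qquad \tr\sigma=0 .
\end{equation}
Let $L_{ab}=R_{ab}-\frac14Rg_{ab}$ be the Schouten tensor of $g$. We split it as
\begin{equation}
L^A{}_B=\Sigma\,\delta^A_B+\Psi^A{}_B,\qquad L_{rA}=\Pi_A,\qquad L_{rr}=\Phi-\Sigma ,
\end{equation}
with $\Psi$ trace-free, so that $\Phi=\frac12R_{rr}$. From now on $d$, $\nabla$ and $\dv$ act within a wavefront when applied to these quantities, and $K$ is the Gauss curvature of $h$. The Sachs, Codazzi and Gauss equations give
\begin{align}
\Psi&=-\partial_r\sigma-2\theta\sigma, & \Phi&=-\partial_r\theta-\theta^2-\tfrac12\tr\sigma^2,\nonumber\\
\Pi&=\dv\sigma-d\theta, & 2\Sigma&=K-\theta^2+\tfrac12\tr\sigma^2 . \label{curv}
\end{align}

\section{Lensing observables}

A small circular source appears on the sky as the ellipse $h_{AB}dy^Ady^B=\mathrm{const}$. We write
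\begin{equation}
h=\Lambda\,c,\qquad c=\begin{pmatrix}1-\epsilon_1&-\epsilon_2\\-\epsilon_2&1+\epsilon_1\end{pmatrix}. \label{c}
\end{equation}
The shape of the image gives $\epsilon=\epsilon_1+i\epsilon_2$ and says nothing directly about the size factor $\Lambda$. In conformal coordinates on the sky, $\epsilon$ is the usual ellipticity. For a thin lens it equals $2\hat\gamma/(1+|\hat\gamma|^2)$, where $\hat\gamma$ is the reduced shear.

We treat $\epsilon(r,y)$ as a known smooth field, as in ideal lensing tomography. The optical shear $\sigma$ is then also known, since $2\sigma$ is the trace-free part of $c^{-1}\partial_rc$. The inversion problem is to find $\Lambda$.

If the element of solid angle is $\varpi\,dy^1dy^2$, the area distance is given by
\begin{equation}
D_A^2=\Omega^2\Lambda\sqrt{1-|\epsilon|^2}\,/\varpi .
\end{equation}
Shapes are conformally invariant, so they cannot determine $\Omega$. When $n$ is independent of time and the sources and observer are at rest, the redshift supplies it through $1+z=\Omega_o/\Omega$. The affine parameter is then $\int\Omega^2dr$, and the physical $\Phi_{00}$ follows from $D_A$ and $\sigma$ by the Sachs equation.

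\section{The Bianchi identity}\label{sec:bianchi}

The components used in this section are computed in the appendix. The transverse part of the contracted Bianchi identity of $g$ is
\begin{equation}
d\Phi=\dv\Psi+\partial_r\Pi+2\theta\,\Pi . \label{exactKK}
\end{equation}
This is the exact form of Eq.~\ref{KK}. Indeed, for a weak static potential with $n=1-2\varphi$ and rays along the $z$ axis, $L_{ij}=2\varphi_{ij}$. In the notation of Ref.~\cite{KK} we then have $\Psi_{11}+i\Psi_{12}=2\Psi_0$ and $\Phi=2\Phi_{00}+\varphi_{zz}$. Integrating the linearized Eq.~\ref{exactKK} across the lens gives Eq.~\ref{KK}, provided the fields vanish on both sides.

That proviso carries all the information. Equation~\ref{exactKK} holds for every $h$, and any $h$ that is Euclidean near the vertex occurs on the light cone of the space-time $dt^2-dr^2-h$. In an unrestricted space-time, shape and size are therefore independent.

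For the metrics in Eq.~\ref{metric}, $g$ is conformally flat. By the Weyl-Schouten theorem \cite{HJ}, a three-dimensional metric is locally conformally flat if and only if $L_{bc;a}=L_{ac;b}$. The contracted Bianchi identity is the trace of this equation. The other components are
\begin{align}
d\Sigma&=\dv\Psi+(\theta I-\sigma)\Pi, \label{B1}\\
\nabla_A\Pi_B-\nabla_B\Pi_A&=[\sigma,\Psi]_{AB}, \label{B2}\\
\partial_r\Psi+[\sigma,\Psi]+\theta\Psi&=(\nabla\Pi)^{\rm tf}+(\Phi-2\Sigma)\,\sigma , \label{B3}
\end{align}
where tf denotes the symmetric trace-free part.

With Eq.~\ref{curv} inserted, Eqs.~\ref{B1}--\ref{B3} are five real equations for the single function $\Lambda$, with coefficients built from $\epsilon$. They are sufficient as well as necessary. If they hold, then locally $g=n^2dX\cdot dX$ for some $n$ and $X$, and this $X$ satisfies Eq.~\ref{orth}. They are thus the complete field equations of the inversion problem.

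\section{Exact inversion}\label{sec:inv}

In this section we prove the main result.

\medskip\noindent\emph{There are polynomials $P$ and $Q$, with integer coefficients, in $\epsilon_1$, $\epsilon_2$ and their derivatives with respect to $(r,y^1,y^2)$ of order at most ten, such that}
\begin{equation}
Q[\epsilon]\,\Lambda=P[\epsilon] \label{main}
\end{equation}
\emph{at every regular point of every lens, in any sky coordinates, and such that $Q[\epsilon]$ does not vanish for all lenses.}\medskip

If no such formula existed, a lens with completely general Taylor coefficients would have a partner with the same shapes and a different size. Every deformation of the lens would extend to the partner. We will show that the pair has too few deformations for this. Arguments with automorphisms and derivations of this kind are standard in differential algebra \cite{Kol}, whose use in identifiability problems is also well established \cite{LG}.

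\subsection{Three elementary facts}

We work with formal power series at the origin of $(r,y)$. The symbol $O(k)$ denotes a series with no terms of degree less than $k$.

(i) If $F$ is a subfield of $\mathbb C$ and $x\notin F$, some field automorphism of $\mathbb C$ fixes $F$ pointwise and moves $x$. One sends $x$ to another root of its minimal polynomial, or to $x+1$ if it is transcendental over $F$, and extends using a transcendence basis.

(ii) A derivation of $\mathbb C$ is an additive map of $\mathbb C$ to itself obeying the Leibniz rule. Its values on a set that is algebraically independent over $\mathbb Q$ can be prescribed freely. One defines it on a transcendence basis containing the set and extends it to the algebraic closure.

(iii) Consider $N$ linear first-order equations for $N$ series in three variables, required to hold up to $O(k)$. Suppose the determinant of the principal symbol at the origin is not the zero polynomial. Then the Taylor polynomials of degree $k$ of the solutions span at most $N\binom{k+2}{2}$ dimensions. To see this, make a linear change of variables so that the equations can be solved for the derivatives in the third variable. All coefficients of degree at most $k$ then follow recursively from those of the monomials in the other two.

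Automorphisms and derivations act on series coefficient by coefficient, and they commute with partial derivatives.

\subsection{The general lens and its deformations}

Equation~\ref{orth} is equivalent to
\begin{equation}
X_r=f\,X_1\times X_2 \label{flow}
\end{equation}
for a scalar $f$. Let $\mu_i$ be the Taylor coefficients of $X(0,y)$ and of $f(r,y)$. They can be chosen freely, and Eq.~\ref{flow} determines every coefficient of $X$ as a polynomial in them with rational coefficients. The coefficients of $\epsilon_1$, $\epsilon_2$ and $\Lambda$ are then rational functions of the $\mu_i$, with denominators that are nonzero at any regular point of an actual lens.

Choose the $\mu_i$ to be real numbers that are algebraically independent over $\mathbb Q$, and call the resulting series $X$ the \emph{general lens}. It has $\sigma(0)\ne0$, because $\tr\sigma^2(0)$ is a rational function of the $\mu_i$ that is nonzero for any wavefront with unequal principal curvatures.

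Denote a derivation by a dot, and expand
\begin{equation}
\dot X=\nu X_r+V^AX_A .
\end{equation}
The variation of $dX\cdot dX$ is its Lie derivative along $\nu\partial_r+V$. Its $rA$, $AB$ and $rr$ components give, respectively,
\begin{align}
h\,\partial_rV+d\nu&=0, \label{var1}\\
(c^{-1}\dot c)^{\rm tf}&=\mathcal DV+2\nu\sigma, \label{var2}\\
\dot v&=\nu\,\partial_rv+V^A\partial_Av+\partial_r\nu, \label{var3}
\end{align}
where $\mathcal DV=(c^{-1}\mathcal L_Vc)^{\rm tf}$ and $v=\ln|X_r|$. The last equation is needed only in the next section.

For the general lens, \emph{every} complex series $\nu$ arises from some derivation. Given $\nu$, solve Eq.~\ref{var1} for $V$ and put $Z=\nu X_r+V^AX_A$. Then $Z_r\cdot X_A+X_r\cdot Z_A=0$. This says that $Z_r-f(Z_1\times X_2+X_1\times Z_2)$ is orthogonal to $X_1$ and $X_2$, so it equals $f'X_1\times X_2$ for some series $f'$. By (ii) there is a derivation with $\dot X(0,y)=Z(0,y)$ and $\dot f=f'$. Now $\dot X$ and $Z$ solve the same linearization of Eq.~\ref{flow} with the same initial value, and so $\dot X=Z$.

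\subsection{Two lenses with the same shapes}

Let $F$ be the field generated over $\mathbb Q$ by the Taylor coefficients of $\epsilon_1$ and $\epsilon_2$ of degree at most ten. Suppose that $\Lambda(0)\notin F$. Apply the automorphism given by (i) to $X$, and mark the images with a tilde. The complex series $\tilde X$ satisfies Eq.~\ref{orth}, and
\begin{equation}
\tilde c=c+O(11),\qquad p\equiv\Lambda/\tilde\Lambda,\qquad p(0)\neq1 .
\end{equation}

Take any series $\nu$ and a derivation that produces it. The same derivation, applied to $\tilde X$, produces series $\tilde\nu$ and $\tilde V$ that obey Eqs.~\ref{var1} and \ref{var2} for $\tilde X$. The coefficients of $c$ and $\tilde c$ through degree ten are the same numbers, so their images under the derivation also agree. Moreover $\tilde\sigma=\sigma+O(10)$, and the coefficients of $\tilde{\mathcal D}$ and $\mathcal D$ agree up to $O(10)$. Set
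\begin{equation}
U=V-\tilde V,\qquad \psi=\nu-p\,\tilde\nu .
\end{equation}
Subtracting the equations for the two lenses, and using $\tilde h^{-1}=p\,h^{-1}+O(11)$, gives
\begin{align}
\mathcal DU+2\left[\psi+(p-1)\tilde\nu\right]\sigma&=O(10), \label{pair1}\\
h\,\partial_rU+d\psi+\tilde\nu\,dp&=O(10). \label{pair2}
\end{align}

Use an $h$-orthonormal frame in which $\sigma=\mathrm{diag}(s,-s)$, with $s(0)\ne0$. Because $p-1$ is invertible, the diagonal part of Eq.~\ref{pair1} can be solved for $\tilde\nu$:
\begin{equation}
\tilde\nu=-\frac{1}{p-1}\left[\psi+\frac{(\mathcal DU)_{11}}{2s}\right]+O(10). \label{nu}
\end{equation}
Substitute this into Eq.~\ref{pair2}, and add the off-diagonal part of Eq.~\ref{pair1}, which is $(\mathcal DU)_{12}=O(10)$. We obtain three first-order equations for $(U_1,U_2,\psi)$. On a covector with radial component $\omega$ and transverse components $\xi_A$, their symbol at the origin is
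\begin{equation}
\begin{pmatrix}
\xi_2&\xi_1&0\\
\omega-\beta_1\xi_1&\beta_1\xi_2&\xi_1\\
-\beta_2\xi_1&\omega+\beta_2\xi_2&\xi_2
\end{pmatrix},\qquad \beta=\frac{dp}{2s(p-1)} .
\end{equation}
Its determinant is
\begin{equation}
-2\omega\,\xi_1\xi_2+(\xi_1^2+\xi_2^2)(\beta_1\xi_2-\beta_2\xi_1),
\end{equation}
which is not the zero polynomial for any $\beta$.

By (iii), the Taylor polynomials of degree ten of $(U,\psi)$ lie in a fixed space of dimension at most $3\binom{12}{2}=198$. Through Eq.~\ref{nu}, they determine linearly the Taylor polynomial of degree nine of $\nu=\psi+p\tilde\nu$. But $\nu$ was arbitrary, and that polynomial has $\binom{12}{3}=220$ coefficients. This is a contradiction.

Hence $\Lambda(0)\in F$. That is, $\Lambda(0)=P/Q$ for integer polynomials in the derivatives of $\epsilon_1$ and $\epsilon_2$ through order ten, with $Q\neq0$ for the general lens. Since the $\mu_i$ are algebraically independent, $Q\Lambda=P$ is an identity between rational functions of the $\mu_i$. It therefore holds for the Taylor series of any smooth lens at any regular point.

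Finally, $Q$ is a nonzero rational function of finitely many $\mu_i$. Any real values of these that make the origin regular are attained by an analytic lens, by the Cauchy-Kovalevskaya theorem applied to Eq.~\ref{flow}. So $Q$ does not vanish for all lenses, and the proof is complete.

Where $Q\ne0$, the solution of Eqs.~\ref{B1}--\ref{B3} is thus unique and equal to $P/Q$. By Eq.~\ref{curv}, the Ricci focusing $\Phi$ is then a rational function of at most twelve derivatives of the ellipticity.

\section{Sources of known redshift}\label{sec:z}

Emission times are not directly observed. We now show that redshifts can be used instead when the potential is static. Let
\begin{equation}
ds^2=a^2(t)\left(e^{2\varphi}dt^2-e^{-2\varphi}d\vec x\cdot d\vec x\right),\qquad \varphi=\varphi(\vec x), \label{static}
\end{equation}
with sources and observer at rest. Neither $a$ nor $\varphi$ is assumed known or small.

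In this section we relabel the wavefronts by $dr=-dt/a^2$, and define $h$ by the last formula of Eq.~\ref{g} with the new $r$. This changes neither Eq.~\ref{orth} nor $\epsilon$. Now $|X_r|=a^2e^{2\varphi}=\Omega^2$, so
\begin{equation}
v=\ln|X_r|=-2\ln(1+z)+\mathrm{const}.
\end{equation}
Where $\partial_rv\ne0$, the data are $\epsilon$ as a function of $(v,y)$. Define $b_A=\partial_Av$, taken at fixed $r$, and $\Gamma=\Lambda(\partial_rv)^2$. Then
\begin{equation}
(\partial_rv)^2\,g=(dv-b_Ady^A)^2+\Gamma\,c_{AB}\,dy^Ady^B . \label{confz}
\end{equation}
We prove the following.

\medskip\noindent\emph{The quantities $b_1$, $b_2$ and $\Gamma$ are universal rational functions of $\epsilon_1$, $\epsilon_2$ and their derivatives with respect to $(v,y)$ of order at most fifteen. Their common denominator $Q'$ does not vanish for all lenses.}\medskip

For the general lens, normalize $v$ to vanish at the origin and re-expand all series in $(v,y)$. This is possible because $\partial_rv(0)\ne0$, and the new coefficients are again rational in the $\mu_i$. Let $F$ be generated by the coefficients of $\epsilon_1$ and $\epsilon_2$ through degree fifteen. If one of $b_1$, $b_2$, $\Gamma$ at the origin were outside $F$, fact (i) would give a partner $\tilde X$ with $\tilde c=c+O(16)$ in these variables and $(\tilde b,\tilde\Gamma)\neq(b,\Gamma)$ at the origin.

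Write $\sigma=(\partial_rv)\,\sigma_0$, so that $2\sigma_0=(c^{-1}\partial_vc)^{\rm tf}$ depends only on the data. By Eqs.~\ref{var2} and \ref{var3}, the variation of the data at fixed $(v,y)$ is
\begin{equation}
(c^{-1}\dot c)^{\rm tf}=\mathcal DV-2\sigma_0\left(\partial_r\nu+V^Ab_A-C\right), \label{varz}
\end{equation}
where the constant $C$ comes from the normalization of $v$. The right side agrees for the two lenses up to $O(16)$. Together with Eq.~\ref{var1} for each lens, this makes six first-order equations for $(V,\nu,\tilde V,\tilde\nu)$, containing two constants $C$ and $\tilde C$.

Evaluate their symbol on the covector $dv+\xi_Ady^A$. The operator $\partial_r$ becomes multiplication by $\partial_rv$, and $\partial_A$ at fixed $r$ becomes multiplication by $\eta_A=\xi_A+b_A$. Equation~\ref{var1} gives $V=-\nu\,h^{-1}\eta/\partial_rv$, and the right side of Eq.~\ref{varz} becomes
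\begin{equation}
-\frac{2\nu}{\Lambda\,\partial_rv}\left[(c^{-1}\eta\otimes\eta)^{\rm tf}+\Gamma\sigma_0\right].
\end{equation}
In a $c$-orthonormal frame with $\sigma_0=\mathrm{diag}(s,-s)$, the determinant of the full symbol is therefore a nonzero multiple of
\begin{equation}
(\eta_1^2-\eta_2^2+2s\Gamma)\,\tilde\eta_1\tilde\eta_2-(\tilde\eta_1^2-\tilde\eta_2^2+2s\tilde\Gamma)\,\eta_1\eta_2 .
\end{equation}
Put $\tilde\eta=\eta+\beta$, where now $\beta=\tilde b-b$. The quartic terms cancel, and the cubic terms are $(\eta_1^2+\eta_2^2)(\beta_2\eta_1-\beta_1\eta_2)$. If $\beta=0$, the whole expression is $2s(\Gamma-\tilde\Gamma)\eta_1\eta_2$. In either case it is not the zero polynomial.

By (iii), the Taylor polynomials of degree sixteen of the solutions span at most $6\binom{18}{2}+2=920$ dimensions. That of $\nu$ alone is arbitrary and has $\binom{19}{3}=969$ coefficients. This contradiction shows that $b_1$, $b_2$ and $\Gamma$ at the origin lie in $F$, and the statement follows as in section~\ref{sec:inv}.

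\section{Uniqueness for generic lenses}

We now turn the two formulas into uniqueness theorems. Call a regular point \emph{determinate} if $Q\ne0$ there for some choice of sky coordinates. Fix the observer, and give the functions $\ln n$ on $\mathbb R^4$ the topology of uniform convergence of all derivatives on compact sets. A property is \emph{generic} if it holds outside a countable union of nowhere dense sets.

\medskip\noindent\emph{For generic $n$, the determinate points are open and dense in the past light cone. If any other lens has the same ellipticities as such an $n$ on a connected open set of regular points, the two are related there by a M\"obius transformation of $\vec x$.}\medskip

Being determinate is an open condition on the point and on $n$, since rays depend continuously on the metric. For density, take a regular point with position $\vec x_0$, and write this sheet of the cone as $t=-\tau(\vec x)$. An arbitrarily small change of finitely many $\mu_i$ makes $Q\ne0$, and we may keep $\vec x_0$ fixed because $Q$ does not involve it. This amounts to a small change in a Taylor polynomial of $\tau$ at $\vec x_0$, together with a relabeling of the rays.

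Realize the change by a function $\tau'$ that differs from $\tau$ by a small polynomial times a cutoff near $\vec x_0$. Define $n'$ by
\begin{equation}
\ln n'(t,\vec x)=\ln n(t,\vec x)+\chi(t)\left[\ln|\nabla\tau'(\vec x)|-\ln n(-\tau'(\vec x),\vec x)\right], \label{perturb}
\end{equation}
where the bracket is extended by zero away from $\vec x_0$. Here $\chi$ is a cutoff equal to one during the short time in which the sheet crosses the altered region. The hypersurface $t=-\tau'$ is null for $n'$ and joins the old sheet smoothly. The rays reach it unchanged, since $t$ is monotonic along them. It is therefore part of the new light cone, and it contains a determinate point.

Now take a countable base of closed balls in the space of $r$ and sky directions. The lenses for which a given ball is regular form an open set. Those among them with no determinate point inside the ball are nowhere dense, by what we have just shown. Discarding these sets proves the first assertion.

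For the second, both lenses obey Eq.~\ref{main} with the same $P$ and $Q$. Their size factors agree at the determinate points, and hence everywhere by continuity. So $\tilde g=g$, and $\tilde X\circ X^{-1}$ is locally a conformal map of Euclidean three-space. By Liouville's theorem \cite{HJ} it is a M\"obius transformation $M$, and $\tilde n(M\vec x)\,|M'(\vec x)|=n(\vec x)$ on the cone. This is only a change of the spatial coordinates in Eq.~\ref{metric}.

The same density argument applies to $Q'$ and the static potentials of Eq.~\ref{static}, on rays that do not cross themselves. One uses Eq.~\ref{perturb} with $\chi=1$. For generic $\varphi$, any other lens of that form with the same $\epsilon(z,y)$ on a connected regular region of monotonic redshift then has the same $b$ and $\Gamma$.

By Eq.~\ref{confz}, the two lenses have the same wavefronts and are related by a M\"obius transformation. Its scale factor is $|\tilde X_{\tilde r}|\,d\tilde r/(|X_r|\,dr)$, which is a constant times $d\tilde r/dr$ and so is constant on each wavefront. Unless the transformation is a similarity, the level sets of this factor are spheres, which would force $\sigma=0$. That is excluded generically, by the same density argument.

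Thus \emph{for generic $\varphi$, shapes and redshifts determine the comoving positions of the sources up to a similarity}. Since $ae^\varphi=\Omega_o/(1+z)$, they determine $\varphi+\ln a$ at those positions up to a constant. In a static space-time, they determine the potential itself up to a constant.

\section{Axial symmetry}

We next show that genericity is needed. Suppose $n$ is symmetric about an axis through the observer. Away from the axis we can write
\begin{equation}
g=Y^{-2}\left(Y^2dr^2+m^2d\vartheta^2+d\phi^2\right),
\end{equation}
where the ellipticity gives $m(r,\vartheta)$ and the unknown size is $Y(r,\vartheta)$.

The product metric in parentheses is conformally flat exactly when $Y^2dr^2+m^2d\vartheta^2$ has constant curvature. For rotations about a Euclidean axis this two-metric is a hyperbolic half-plane, with curvature $-1$. Equations~\ref{B1}--\ref{B3} therefore integrate to the single equation
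\begin{equation}
\partial_\vartheta\!\left(\frac{\partial_\vartheta Y}{m}\right)+\partial_r\!\left(\frac{\partial_rm}{Y}\right)=mY , \label{axial}
\end{equation}
which is parabolic wherever the optical shear is nonzero.

For analytic $m$, the Cauchy-Kovalevskaya theorem lets us prescribe $Y>0$ and $\partial_\vartheta Y$ on $\vartheta=\vartheta_0$ as arbitrary analytic functions of $r$. By section~\ref{sec:bianchi}, each solution is locally a lens with the same ellipticities. The local degeneracy thus contains two arbitrary functions of distance.

Equation~\ref{main} can hold for two different values of $\Lambda$ only if $Q=0$. Any finite Taylor polynomial of a smooth axially symmetric lens is shared by an analytic one, so $Q$ vanishes for smooth ones as well. In particular, the Schwarzschild lens has no determinate points, although arbitrarily small perturbations of it do.

\section{Two examples}

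\subsection{An undistorted sky}

If no image is distorted, then $m=1/\sin\vartheta$, and the general solution of Eq.~\ref{axial} is $Y=[\alpha_0(r)+\alpha_1(r)\cos\vartheta]/\sin\vartheta$. This gives
\begin{equation}
h=\frac{d\vartheta^2+\sin^2\vartheta\,d\phi^2}{[\alpha_0(r)+\alpha_1(r)\cos\vartheta]^2}.
\end{equation}
The two free functions are exact versions of the monopole and dipole that the linear three-dimensional inversion cannot see \cite{Tay,BT}. Linear theory expands about a lens at which $Q$ vanishes, so its degeneracies do not conflict with Eq.~\ref{main}.

\subsection{Sources behind an arbitrary lens}

Suppose the sources lie in a Robertson-Walker region of known spatial curvature $k$, with $t$ its conformal time. The light may afterwards cross any space-time. In the source region $L=\frac12kg$, so $\Psi=0$, $\Pi=0$ and $2\Sigma=k$.

Write $h=e^{2u}\hat h$ with $\hat h=c/\sqrt{\det c}$, and let hats denote quantities formed from the known metric $\hat h$. Then
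\begin{equation}
\dv\sigma=\widehat{\dv}\,\sigma+2\sigma\,du,\qquad K=e^{-2u}\left(\hat K-\widehat{\dv}\,du\right),\qquad \sigma^2=\tfrac12(\tr\sigma^2)I .
\end{equation}
Where $\sigma\ne0$ and $K\neq0$, the expressions for $\Psi$, $\Pi$ and $\Sigma$ in Eq.~\ref{curv} give in turn
\begin{equation}
\theta=-\tfrac14\,\partial_r\ln\tr\sigma^2,\qquad
du=\frac{\sigma\left(d\theta-\widehat{\dv}\,\sigma\right)}{\tr\sigma^2},\qquad
e^{2u}=\frac{\hat K-\widehat{\dv}\,du}{k+\theta^2-\frac12\tr\sigma^2}. \label{RW}
\end{equation}
The area distance is $D_A=a\,e^u/\sqrt\varpi$. The middle formula plays the role of Kaiser's relation \cite{K95} and fixes the size up to a constant on each wavefront. The last one removes that constant. Only four derivatives of the ellipticity enter, and no symmetry or genericity of the intervening lens is needed beyond the two stated inequalities.

\section{Discussion}

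We have carried the inversion of Kling and Keith over to thick, strong and time-dependent lenses on the full sky. The exact problem is more rigid than its approximations. The thin-lens and linear inversions are nonlocal and leave constants or functions undetermined. For a generic lens the exact inversion is local and leaves only coordinate freedom, apart from the conformal factor that shapes cannot see.

Two of our hypotheses cannot simply be removed. Without a restriction on the metric near the sources, size and shape are independent. Without genericity, axially symmetric lenses give counterexamples.

The result also has limits. We have proved that $P$ and $Q$ exist and bounded their differential order, but we have not computed them. They can in principle be found by a finite search, since for each polynomial degree Eq.~\ref{main} is a linear condition on their coefficients. We do not claim that the orders ten and fifteen are the smallest possible. The redshift version assumes a static potential and sources at rest.

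Where $Q\neq0$, the size depends smoothly on finitely many derivatives of the data. But $Q$ vanishes on the homogeneous background, and high derivatives of a noisy field are hard to measure. Equation~\ref{main} should therefore be read as a statement of what shapes determine, and not as an estimator for surveys. Whether Eqs.~\ref{B1}--\ref{B3} can improve a regularized numerical reconstruction remains open.

\appendix

\section{Components of the Bianchi identity}

A semicolon denotes the covariant derivative of $g$. For $g=dr^2+h$, the Christoffel symbols other than those of $h$ are $\Gamma^r_{AB}=-S_{AB}$ and $\Gamma^A_{rB}=S^A{}_B$. Hence
\begin{align}
L_{BC;A}&=\nabla_AL_{BC}+S_{AB}\Pi_C+S_{AC}\Pi_B,\nonumber\\
L_{Br;A}&=\nabla_A\Pi_B+S_{AB}L_{rr}-S_A{}^CL_{CB},\nonumber\\
L_{Ar;r}&=\partial_r\Pi_A-S_A{}^B\Pi_B,\nonumber\\
L^A{}_{B;r}&=\partial_r\left(\Sigma\,\delta^A_B+\Psi^A{}_B\right)+[\sigma,\Psi]^A{}_B .
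\end{align}
The contracted Bianchi identity $L^b{}_{A;b}=\partial_A(2\Sigma+L_{rr})$ then gives Eq.~\ref{exactKK}.

The Cotton tensor $C_{abc}=L_{bc;a}-L_{ac;b}$ is antisymmetric in its first two indices, has vanishing cyclic sum, and is trace-free by the contracted identity. Its five independent components may be taken to be $h^{AC}C_{ABC}$, $C_{ABr}$ and the symmetric trace-free part of $C_{rAB}$. Setting these to zero gives Eqs.~\ref{B1}, \ref{B2} and \ref{B3}, respectively. In the last step one uses that $\sigma\Psi+\Psi\sigma$ is a multiple of the identity.

\end{document}
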